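\documentclass[notitlepage,leqno,10pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proof}[1]{\par\smallskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\penalty 500\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{Singular extremal solutions for Liouville systems\\ from dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note concerns the extremal solutions of Liouville systems with an arbitrary number $m$ of equations:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\Delta u_i&=\lambda_i\sum_{j}a_{ij}e^{u_j}&\qquad\text{in $\Omega$,}\\
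u_i&=0&\qquad\text{on $\partial\Omega$.}
\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain with smooth boundary, $\lambda\in(0,\infty)^m$, and $A=(a_{ij})\neq0$ is an irreducible $m\times m$ matrix with nonnegative entries. After relabelling the parameters, the model case is the cyclic system
\begin{equation}\label{cyc}
-\Delta u_{i+1}=\lambda_i e^{u_i}\ \text{ in $\Omega$,}\qquad u_i=0\ \text{ on $\partial\Omega$,}\qquad i\in\mathbb Z/m\mathbb Z .
\end{equation}
Each ray of $(0,\infty)^m$ contains exactly one point $\lambda$ such that the system with parameters $t\lambda$ has a classical solution for $0<t<1$ and none for $t>1$. These points form a hypersurface $\Upsilon$, studied by Montenegro \cite{Mo} for $m=2$ and by Costa, de Souza and Montenegro \cite{CSM} for general $m$. Given $\lambda\in\Upsilon$, the minimal solutions $u^t$ associated with $t\lambda$ increase, as $t\uparrow1$, to a weak solution $u^*$, the extremal solution. The question is whether $u^*$ is smooth.

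For one equation, the answer is yes if $N\le9$ (Crandall and Rabinowitz \cite{CR}), and no in a ball if $N\ge10$ (Joseph and Lundgren \cite{JL}). Dupaigne, Farina and Sirakov \cite{DFS} proved that \eqref{cyc} with $m=2$ again has smooth extremal solutions up to dimension $9$. We show that this threshold does not survive for larger systems, and we find the one that replaces it.

\begin{thm}\label{th1}
Let $\Omega$ be convex. The extremal solutions of \eqref{sys} are smooth in $\overline\Omega$ for all $m$, all $A$ and all $\lambda\in\Upsilon$ if and only if $N\le4$. For $N\le 4$ and arbitrary $\Omega$, they are smooth in the interior of $\Omega$.
\end{thm}

The main point is the existence of singular extremal solutions. They occur for the cyclic system, on an open set of rays. Let $\tau$ be the torsion function: $-\Delta\tau=1$ in $\Omega$, $\tau=0$ on $\partial\Omega$.

\begin{thm}\label{th2}
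Let $N\ge5$. Assume that $\tau$ attains its maximum at a single point, where its Hessian is negative definite. There exists $m_0=m_0(\Omega)$ with the following property. If $m\ge m_0$ and if $\lambda\in\Upsilon$ satisfies
$$
m^2\le\log(\lambda_0/\lambda_i)\le m^3\qquad\text{for } i=1,\dots,m-1,
$$
then there is a point $z\in\Omega$ such that the extremal solution of \eqref{cyc} satisfies
$$
u_i^*+2\log|x-z|\in L^\infty(\Omega)\qquad\text{for every $i$.}
$$
\end{thm}

Every convex $\Omega$ satisfies this assumption. Indeed $\sqrt\tau$ is then concave \cite{Ke}, with negative definite Hessian by the constant rank theorem \cite{KL}; see also \cite[Corollary 1.2]{PTZ}. Some assumption on $\Omega$ is needed: in an annulus, extremal solutions are radial, hence bounded.

The counterexample requires both a nonsymmetric coupling and more than three equations in the cycle.

\begin{thm}\label{th3}
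Let $1\le N\le9$ and let $\Omega$ be arbitrary. Extremal solutions are smooth in $\overline\Omega$ in each of the following cases.
\begin{itemize}
\item[(a)] The system is \eqref{sys}, with any $m$, and $(\pi_ia_{ij})$ is symmetric for some $\pi\in(0,\infty)^m$.
\item[(b)] The system is \eqref{cyc} with $m=3$.
\end{itemize}
\end{thm}

\begin{rem}
Case (a) contains the theorem of \cite{DFS}, which was preceded by a partial result of Cowan \cite{Co} and complemented by the partial regularity theorem of D\'avila and Goubet \cite{DG}. For $m\ge3$, the earlier results that we know of concern gradient systems, in balls for $N\le9$ and in convex domains for $N\le3$; see \cite{Fa,CSM}. System \eqref{cyc} belongs to the first model example of \cite{CSM}, where its regularity is not addressed.

For one equation with a general convex nonlinearity, the threshold is also $9$, by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. For $N\ge10$, Peng, Tao and Zou \cite{PTZ} recently produced a singular extremal solution in every convex domain, by adapting the nonlinearity to the domain. Their singularity also lies near the maximum point of $\tau$, and their proof uses a monotonicity property of Hessians similar to Lemma \ref{gauss} below. In Theorem \ref{th2} the nonlinearity is fixed. For one equation this would be impossible in any dimension, since the extremal solution for $e^u$ is bounded in thin ellipsoids, by a result of Dancer recalled in \cite{PTZ}.
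\end{rem}

\begin{rem}
We do not compute $m_0$, and we do not decide the case $4\le m<m_0$ of \eqref{cyc} for $5\le N\le 9$. For $N\le4$ and a general matrix $A$, we do not prove regularity up to the boundary of a nonconvex domain.
\end{rem}

We begin with the regularity statements. Let $G$ be the Green operator of $\Omega$ and let $\zeta>0$ be the first Dirichlet eigenfunction, with eigenvalue $\mu_1$. Multiplying the equations with parameters $t\lambda$ by $\zeta$ and adding them, we find that any classical solution satisfies
$ct\sum_j\int_\Omega e^{u_j}\zeta\le\sum_j\int_\Omega u_j\zeta$.
This bounds $t$, and together with monotone iteration it gives the existence of $\Upsilon$ for every $A$.

Fix now $\lambda\in\Upsilon$ and $t\in[1/2,1)$, and write $u=u^t$, $b_{ij}=t\lambda_ia_{ij}$, $E_j=e^{u_j}$. The same inequality gives
\begin{equation}\label{L1}
\int_\Omega E_j\zeta\,dx+\int_\Omega u_j\,dx\le C ,
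\end{equation}
with $C$ independent of $t$. We shall use the stability of $u$ both for the linearized system and for a transposed version of it.

\begin{lem}\label{stab}
There exist positive functions $\phi_i,\psi_i\in C^2(\overline\Omega)$, vanishing on $\partial\Omega$, such that
\begin{equation}\label{lin}
-\Delta\phi_i\ge\sum_jb_{ij}E_j\phi_j,\qquad -\Delta\psi_i\ge\sum_jb_{ji}E_j\psi_j\qquad\text{in $\Omega$.}
\end{equation}
\end{lem}

\proof{}
Let $B=(b_{ij})$, $E=\operatorname{diag}(E_j)$, $\one=(1,\dots,1)$ and $T=GBE$. Take $t<t'<1$ and $\phi=u^{t'}-u^t\ge0$. By convexity,
$$
-\Delta\phi\ge (t'/t)\,BE\phi+(t'/t-1)\,BE\one .
$$
This gives the first inequality, and also $\phi\ge cG\one$ and $T\phi\le(t/t')\phi$. Since $G$ is symmetric and commutes with $B$, we get for $k\ge1$
$$
\int_\Omega\one\cdot(GB^{\top}E)^kG\one\,dx=\int_\Omega\one\cdot GE\,T^{k-1}BG\one\,dx\le C_{t,t'}\,(t/t')^k .
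$$
So $\psi=\sum_{k\ge0}(GB^{\top}E)^kG\one$ converges in $L^1$ and solves $\psi=G(B^{\top}E\psi+\one)$. It is smooth by elliptic regularity.
\qed

The next estimate holds in every dimension. As in Nedev's work on one equation \cite{Ne}, the test function is the nonlinearity itself.

\begin{lem}\label{interior}
For every compact set $K\subset\Omega$ there is a constant $C_K$, independent of $t$, such that $\int_KE_j|\nabla u_j|^2\,dx\le C_K$ for all $j$.
\end{lem}

\proof{}
Set $M_i=\int_\Omega\zeta(-\Delta\psi_i)=\mu_1\int_\Omega\zeta\psi_i$ and $M=\max_iM_i$. By \eqref{lin}, and because $E_j\ge1$,
$$
M_i\ge\sum_jb_{ji}\int_\Omega\zeta E_j\psi_j\,dx\ge\frac1{\mu_1}\sum_jb_{ji}M_j .
$$
As $A$ is irreducible, it follows that $M_j\ge cM$ and $\int_\Omega\zeta E_j\psi_j\le CM$ for every $j$. Moreover, the Green function satisfies $G(x,y)\ge c_K\zeta(y)$ for $x\in K$. Hence $\psi_j\ge c_KM$ on $K$.

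Take $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $K$. Multiply the inequality for $\psi_i$ by $\eta^2E_i$, integrate, and sum over $i$. Using $\sum_ib_{ji}E_i=-\Delta u_j$, we obtain
$$
\sum_j\int_\Omega\psi_j\,(-\Delta)(\eta^2E_j)\,dx\ge\sum_j\int_\Omega\psi_j\,\eta^2E_j(-\Delta u_j)\,dx .
$$
When the left-hand side is expanded, the terms containing $\Delta u_j$ cancel. What remains is
$$
\sum_j\int_\Omega\psi_jE_j\left(\eta^2|\nabla u_j|^2+4\eta\nabla\eta\cdot\nabla u_j+\Delta(\eta^2)\right)dx\le0 .
$$
By Young's inequality,
$$
\sum_j\int_\Omega\psi_jE_j\eta^2|\nabla u_j|^2\,dx\le C_\eta\sum_j\int_\Omega\zeta E_j\psi_j\,dx\le C_\eta M .
$$
The lower bound for $\psi_j$ on $K$ concludes the proof.
\qed

\proof{ of Theorem \ref{th1}, assuming Theorem \ref{th2}}
Let $N\le4$. By \eqref{L1} and Lemma \ref{interior}, $e^{u_j^*/2}\in H^1_{loc}(\Omega)$, so $e^{u^*_j}\in L^2_{loc}(\Omega)$. Then $u_i^*\in W^{2,2}_{loc}\subset W^{1,4}_{loc}$, and Trudinger's inequality gives $e^{u_i^*}\in L^p_{loc}$ for every finite $p$. Hence $u^*$ is smooth in $\Omega$.

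If $\Omega$ is convex, the moving plane method for cooperative systems gives $\delta,C>0$, depending only on $\Omega$, such that $u_i^t\le C\|u_i^t\|_{L^1(\Omega)}$ within distance $\delta$ of $\partial\Omega$; see \cite{Tr}, \cite{FLN} and \cite[Remark 2.1]{CF}. By \eqref{L1}, $u^*$ is bounded, and so smooth in $\overline\Omega$. For $N\ge5$, Theorem \ref{th2} applies.
\qed

We turn to Theorem \ref{th3}. As in \cite{DFS} and \cite{CG}, we multiply the inequality for $\phi_i$ by $\xi^2/\phi_i$ and integrate by parts, which yields
\begin{equation}\label{hardy}
\sum_jb_{ij}\int_\Omega E_j\frac{\phi_j}{\phi_i}\,\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx\qquad\text{for all $\xi\in H^1_0(\Omega)$.}
\end{equation}
Following \cite{CR}, it suffices to bound each $E_j^{\alpha/2}$, for every $1<\alpha<4$, by a function which is bounded in $H^1(\Omega)$ independently of $t$. Indeed, for $N\le9$ Sobolev's embedding then bounds $E_j$ in $L^p(\Omega)$ for some $p>\max(1,N/2)$, and so $u^*$ is bounded.

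\step{Proof of Theorem \ref{th3}, case (a).}
Replacing $\pi_i$ by $\pi_i/\lambda_i$, we may assume that $(\pi_ib_{ij})$ is symmetric. Set
$$
S=\sum_i\pi_iE_i,\qquad Y=\sum_i\pi_iE_i|\nabla u_i|^2,\qquad g=g(S)=S^\beta-\Big(\sum_i\pi_i\Big)^\beta,
$$
where $\beta=(\alpha-1)/2\in(0,3/2)$. Apply \eqref{hardy} with $\xi=E_i^{1/2}g$, multiply by $\pi_i$ and sum. By symmetry, and since $\phi_j/\phi_i+\phi_i/\phi_j\ge2$,
$$
\sum_{i,j}\pi_ib_{ij}\int_\Omega E_iE_jg^2\,dx\le\int_\Omega\Big(\frac14g^2Y+(gg'+Sg'^2)|\nabla S|^2\Big)dx .
$$
The left-hand side equals $\sum_i\int_\Omega\pi_iE_ig^2(-\Delta u_i)=\int_\Omega(g^2Y+2gg'|\nabla S|^2)$. Also $|\nabla S|^2\le SY$ by the Cauchy-Schwarz inequality. Therefore
$$
\int_\Omega\Big(\frac{3g^2}{4S}+gg'-Sg'^2\Big)|\nabla S|^2\,dx\le0 .
$$
As $S\to\infty$, the bracket is equivalent to $(\frac32-\beta)(\frac12+\beta)S^{\alpha-2}$, which is positive. So there is a constant $k$ such that
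$$
\int_\Omega|\nabla S^{\alpha/2}|^2\,dx\le C\sum_i\int_{\{u_i\le k\}}|\nabla u_i|^2\,dx
=C\sum_i\int_\Omega\min(u_i,k)(-\Delta u_i)\,dx\le C\int_\Omega S\,dx .
$$
Since $\alpha>1$, Poincar\'e's inequality shows that $S^{\alpha/2}$ is bounded in $H^1(\Omega)$.
\qed

\step{Proof of Theorem \ref{th3}, case (b).}
Let $F_i=t\lambda_ie^{u_i}$, let $S_1,S_2,S_3$ be the elementary symmetric polynomials in $F_0,F_1,F_2$, and set $V=S_3^{1/3}$. Averaging the three inequalities \eqref{hardy} and comparing arithmetic and geometric means, we get $\int_\Omega V\xi^2\le\int_\Omega|\nabla\xi|^2$.

Consider $w=4\log S_1-\log S_3$. Since $\log S_1$ is a convex function of $u$, we have $-\Delta\log S_1\le S_2/S_1$, while $-\Delta\log S_3=S_1$. Schur's inequality $S_1^3+9S_3\ge4S_1S_2$ gives
$$
-\Delta w\le\frac{4S_2}{S_1}-S_1\le\frac{9S_3}{S_1^2}\le V .
$$
Let $w_0$ be the constant value of $w$ on $\partial\Omega$, and take $\xi=e^{\alpha(w-w_0)_+/2}-1$. For $\eps>0$,
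$$
\int_\Omega|\nabla\xi|^2=\frac\alpha4\int_\Omega\nabla w\cdot\nabla(\xi^2+2\xi)\le\frac\alpha4\int_\Omega V(\xi^2+2\xi)
\le\frac{\alpha(1+\eps)}4\int_\Omega|\nabla\xi|^2+\frac1\eps\int_\Omega V .
$$
Finally $V\le S_1\le e^w\le C(1+\xi)^{2/\alpha}$. For $\eps$ small, it follows that $\xi$ is bounded in $H^1_0(\Omega)$, and $F_i^{\alpha/2}\le C(1+\xi)$.
\qed

The rest of the note is devoted to Theorem \ref{th2}. Here is the idea. Suppose that $\lambda_ie^{u_i}$ contains a bump of height $H$ and width $r$, with $q=Hr^2$ large. Then $u_{i+1}$ has a peak of height about $q$, and $\lambda_{i+1}e^{u_{i+1}}$ contains a Gaussian bump of width $r/\sqrt q$. If the new bump has the same strength $q$, its height is $qH$. After $m$ steps we return to the same component, whose maximum has risen by $m\log q$. So the cascade can go on forever if $q$ is of order $m\log m$. Each step inwards amplifies a perturbation by a factor $q$, whereas travelling back through the Newtonian kernel damps it by $q^{-(N-2)/2}$ per step. The cascade should thus be stable when $N>4$.

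We must first check that the Gaussians do not degenerate along the way. Let $\Gamma$ be the fundamental solution of $-\Delta$, let $\gamma_Q(y)=e^{-Qy\cdot y/2}$, and for $0<\kappa<1/N$ consider the compact convex set of symmetric matrices
$$
\mathcal Q=\{Q:\ Q\ge\kappa(\tr Q)I,\quad 1/2\le\tr Q\le2\}.
$$

\begin{lem}\label{gauss}
For $Q\in\mathcal Q$, the function $\Gamma*\gamma_Q$ attains its maximum only at $0$, and $-D^2(\Gamma*\gamma_Q)(0)$ lies in the interior of $\mathcal Q$.
\end{lem}

\proof{}
We may assume that $Q=\operatorname{diag}(\alpha_k)$ with $\alpha_1\le\dots\le\alpha_N$. Integrating the heat flow of $\gamma_Q$ in time,
$$
\Gamma*\gamma_Q(y)=\int_0^\infty\prod_k(1+2s\alpha_k)^{-1/2}\exp\Big(-\frac{\alpha_ky_k^2}{2(1+2s\alpha_k)}\Big)\,ds .
$$
This proves the first claim, and shows that $-D^2(\Gamma*\gamma_Q)(0)=\operatorname{diag}(\rho_k)$ with
$$
\rho_k=\int_0^\infty\frac{\alpha_k}{1+2s\alpha_k}\prod_l(1+2s\alpha_l)^{-1/2}\,ds,\qquad \sum_k\rho_k=\gamma_Q(0)=1 .
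$$
Clearly $\rho_k\ge\rho_1$ and $\rho_k/\alpha_k\le\rho_1/\alpha_1$, the latter being strict if $\alpha_k>\alpha_1$. Hence either $\rho_1=1/N>\kappa$, or $\rho_1>\alpha_1/\tr Q\ge\kappa$.
\qed

We are ready to prove Theorem \ref{th2}. Place the maximum point of $\tau$ at the origin, and fix $\kappa$ so small that $-D^2\tau(0)\in\mathcal Q$. From now on $c,C$ are positive constants depending only on $\Omega$, the integer $m$ is as large as needed in terms of $\Omega$, and congruences are modulo $m$. Fix $\beta_1,\dots,\beta_{m-1}\in[m^2,m^3]$. We look for a singular extremal solution on the ray defined by $\log(\lambda_0/\lambda_i)=\beta_i$. We write
$$
n=N-2\ge3,\qquad\jap y=1+|y|,\qquad\|h\|_*=\big\|\jap y^{N+1}h\big\|_{L^{2N}(\R^N)} .
$$
If $D$ is a translate of a dilate of $\Omega$, its Green function satisfies $0\le G_D(x,y)\le\Gamma(x-y)$ and $|\nabla_xG_D(x,y)|\le C|x-y|^{1-N}$. By H\"older's inequality,
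\begin{equation}\label{green}
|G_Dh(y)|\le(\Gamma*|h|)(y)\le C\|h\|_*\jap y^{-n},\qquad|\nabla G_Dh(y)|\le C\|h\|_* .
\end{equation}

\step{Step 1. Trial cascades.}
Let $X$ be the set of families $(q_j,h_j)_{j\ge0}$, $(Q_j,f_j)_{j\ge1}$ such that
\begin{itemize}
\item $m\le q_j\le m^4$ for all $j$, and $q_j\ge m^{3/2}$ for $j\le m-2$;
\item $Q_j\in\mathcal Q$;
\item $f_j$ is Lipschitz on $\R^N$, vanishes for $|y|\ge2\log m$, and $\|f_j\|_\infty+\|\nabla f_j\|_\infty\le m^{-1/8}$;
\item $\|h_j\|_*\le m^{-5}$.
\end{itemize}
Use the uniform topology for $f_j$, the weak topology for $h_j$, and the product topology on $X$. Then $X$ is a compact, convex, metrizable subset of a locally convex space.

Given a point of $X$, define widths, heights and profiles by
$$
r_0=1,\qquad r_{j+1}=\frac{r_j}{\sqrt{q_j}},\qquad H_j=\frac{q_j}{r_j^2}=q_0q_1\cdots q_j,\qquad P_j=g_j+h_j,
$$
where $g_0=1_\Omega$ and $g_j=\gamma_{Q_j}+f_j$ for $j\ge1$. Note that $m^{-2}\le r_{j+1}/r_j\le m^{-1/2}$ and $\|g_j\|_*\le C$. The centres $x_j$ are defined inductively by $x_0=0$ and
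$$
\Omega_j=\frac{\Omega-x_j}{r_j},\qquad V_j=G_{\Omega_j}g_j,\qquad x_{j+1}=x_j+r_jy_j,
$$
where $y_j$ is the maximum point of $V_j$. We claim that $y_j$ is unique, that $|y_j|\le1/2$, and that
\begin{equation}\label{V}
\begin{gathered}
c\le V_j(y_j)\le C,\qquad -D^2V_j(y_j)\in\mathcal Q,\qquad\|V_j\|_{C^{2,1/2}(\{|y-y_j|\le c\})}\le C,\\
V_j(y)\le V_j(y_j)-c\min(|y-y_j|^2,1)\qquad\text{for $y\in\Omega_j$.}
\end{gathered}
\end{equation}
For $j=0$ this follows from our assumption, since $V_0=\tau$ and $y_0=0$. Let $j\ge1$. By induction $|x_j|\le r_1\le m^{-1/2}$, so $\Omega_j$ contains the ball $\{|y|\le c/r_j\}$. The difference $V_j-\Gamma*\gamma_{Q_j}$ equals $\Gamma*f_j$ minus the harmonic function in $\Omega_j$ with boundary values $\Gamma*g_j=O(r_j^n)$. As $m\to\infty$, this difference tends to $0$ in $L^\infty(\Omega_j)$ by \eqref{green}, and in $C^{2,1/2}(\{|y|\le2\})$ by Schauder estimates. The convergence is uniform in $j$ and on $X$. So the claim follows from Lemma \ref{gauss} and the compactness of $\mathcal Q$.

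The centres converge to a point $z\in\Omega$, with $|z-x_j|\le r_j$ for all $j$ and $|z|\le r_1$. For $x\in\Omega$ set
$$
\Pi_j(x)=H_jP_j\Big(\frac{x-x_j}{r_j}\Big),\qquad v_0=0,\qquad v_{j+1}=G\Pi_j,\qquad\omega_j(x)=\Big(1+\frac{|x-z|}{r_j}\Big)^{-n}.
$$
Thus $v_{j+1}(x_j+r_jy)=q_j(V_j+G_{\Omega_j}h_j)(y)$. By \eqref{green} and \eqref{V},
\begin{equation}\label{v}
|v_{j+1}|\le Cq_j\omega_j,\qquad|\nabla v_{j+1}|\le Cq_j/r_j,\qquad c\le v_{j+1}(x_{j+1})/q_j\le C .
\end{equation}
Our candidate solution is
$$
u_i=\sum_{j\equiv i}v_j .
$$
The series converges locally uniformly in $\overline\Omega\setminus\{z\}$, and the convergence is uniform on $X$.

\step{Step 2. The fixed point problem.}
For each $i$, the sets $Z_j$ with $j\equiv i$ form a partition of $\Omega\setminus\{z\}$, where
\begin{align*}
Z_j&=\{x\in\Omega:\ m^4r_{j+m}\le|x-z|\}&&\text{for $0\le j<m$,}\\
Z_j&=\{x\in\Omega:\ m^4r_{j+m}\le|x-z|<m^4r_j\}&&\text{for $j\ge m$.}
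\end{align*}
We want $\Pi_j=\lambda_ie^{u_i}1_{Z_j}$ for $j\equiv i$. With $x=x_j+r_jy$, put
$$
s_j=\sum_{k\equiv j,\ k\le j}v_k(x_j),\qquad\tilde P_j(y)=e^{u_i(x)-s_j}\,1_{Z_j}(x).
$$
It is enough to ensure that $P_j=\tilde P_j$ for all $j$, and that
\begin{equation}\label{heights}
H_je^{-s_j}=H_0e^{-\beta_j}\quad(1\le j<m),\qquad H_je^{-s_j}=H_{j-m}e^{-s_{j-m}}\quad(j\ge m).
\end{equation}
Condition \eqref{heights} can be written $v_j(x_j)=T_j$ for all $j\ge1$, where
\begin{align*}
T_j&=\beta_j+\sum_{k=1}^j\log q_k&&\text{for $1\le j<m$,}\\
T_j&=\sum_{k=j-m+1}^j\log q_k-\sum_{k\equiv j,\ k<j}\big(v_k(x_j)-v_k(x_{j-m})\big)&&\text{for $j\ge m$.}
\end{align*}
Let $\chi$ be a smooth function with $0\le\chi\le1$ and $|\nabla\chi|\le1$, equal to $1$ for $|y|\le\log m$ and to $0$ for $|y|\ge2\log m$. Let
$$
w_j(y)=v_j(x_j+r_jy)-v_j(x_j),\qquad y\in\Omega_j .
$$
We define a map on $X$ by $\tilde h_0=\tilde P_0-1_\Omega$ and, for $j\ge1$,
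\begin{gather*}
\tilde q_{j-1}=\frac{q_{j-1}\,T_j}{v_j(x_j)},\qquad\tilde Q_j=-D^2V_{j-1}(y_{j-1}),\\
\tilde f_j=\chi\,(e^{w_j}-\gamma_{\tilde Q_j}),\qquad\tilde h_j=\tilde P_j-\gamma_{\tilde Q_j}-\tilde f_j .
\end{gather*}
Any fixed point satisfies $P_j=\tilde P_j$ and \eqref{heights}.

\step{Step 3. The map sends $X$ into itself.}
We have $\tilde Q_j\in\mathcal Q$ by \eqref{V}. For $j\ge1$ and $q=q_{j-1}$, \eqref{green} gives
$$
w_j(y)=q\Big(V_{j-1}\big(y_{j-1}+y/\sqrt q\big)-V_{j-1}(y_{j-1})\Big)+O(1/m),
$$
where the error term is estimated in $C^1$. By \eqref{V} and Taylor's formula,
\begin{gather}
w_j(y)\le-c\min(|y|^2,q_{j-1})+C/m\qquad\text{in $\Omega_j$,}\label{w1}\\
\big\|w_j+\tfrac12\tilde Q_jy\cdot y\big\|_{C^1(\{|y|\le2\log m\})}\le Cm^{-1/4}(\log m)^{5/2}.\label{w2}
\end{gather}
By \eqref{w2}, $\tilde f_j$ satisfies the required bound.

Next, for $j\ge0$, $j\equiv i$ and $x=x_j+r_jy$, write $u_i(x)-s_j=w_j(y)+\theta_j(x)$, so that
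$$
\theta_j(x)=\sum_{k\equiv j,\ k<j}\big(v_k(x)-v_k(x_j)\big)+\sum_{k\equiv j,\ k>j}v_k(x).
$$
The first sum is empty unless $j\ge m$. In that case, the gradient bound in \eqref{v} gives, for $|x-z|\le m^4r_j$,
\begin{equation}\label{outer}
\sum_{k\equiv j,\ k<j}|v_k(x)-v_k(x_j)|\le Cm^8\sum_{k\equiv j,\ k<j}\frac{r_j}{r_k}\le Cm^{8-m/2}.
\end{equation}
By \eqref{v} again, the second sum is at most $Cm^4(m^2r_{j+m}/|x-z|)^n$ in absolute value. Since $n\ge3$, we conclude that
\begin{equation}\label{theta}
|\theta_j(x)|\le Cm^{8-m/2}+Cm^{-2}\Big(\frac{m^4r_{j+m}}{|x-z|}\Big)^n\le1\qquad\text{in $Z_j$.}
\end{equation}

We now estimate $\tilde h_j$. Let $\sigma_j=r_{j+m}/r_j\le m^{-m/2}$ and $z_j=(z-x_j)/r_j$, so that $|z_j|\le1$. For $y\in\Omega_j$ with $|y|\le\log m$, we have $\tilde h_j=e^{w_j}(e^{\theta_j}1_{Z_j}-1)$. Such a point corresponds to a point of $Z_j$ unless $|y-z_j|<m^4\sigma_j$. So \eqref{w1} and \eqref{theta} give
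$$
|\tilde h_j(y)|\le Cm^{8-m/2}+C\min\Big(1,\frac{m^4\sigma_j}{|y-z_j|}\Big)^n .
$$
The $L^{2N}$ norm of the last term is at most $C(m^4\sigma_j)^{1/2}$. Hence this region contributes at most $m^{C-m/4}$ to $\|\tilde h_j\|_*$. This settles the case $j=0$, because $w_0=0$ and $\tilde h_0$ vanishes outside $\Omega$.

For $j\ge1$ and $|y|\ge\log m$, we have $\tilde h_j=\tilde P_j-\chi e^{w_j}-(1-\chi)\gamma_{\tilde Q_j}$. We claim that each of the three terms is bounded by $Cm^{-6}\jap y^{-N-2}$. This bound holds for $e^{-c|y|^2}$, and so for the last term. In view of \eqref{w1} and \eqref{theta}, it remains to check it for the constant $e^{-cq_{j-1}}$ on the supports of $\tilde P_j$ and $\chi$. If $j\ge m$, then $q_{j-1}\ge m$ and $|y|\le2m^4$ on these supports. If $j<m$, then $q_{j-1}\ge m^{3/2}$ and $|y|\le C/r_j\le Cm^{2m}$. The claim follows in both cases. Altogether $\|\tilde h_j\|_*\le m^{-5}$. Using \eqref{w1} and \eqref{theta} also for $|y|\le\log m$, we record that
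\begin{equation}\label{env}
0\le\tilde P_j(y)\le C\jap y^{-N-2}\qquad\text{for all $j\ge0$.}
\end{equation}

Finally, we estimate $\tilde q_{j-1}$. By \eqref{v}, it lies between $cT_j$ and $CT_j$ as soon as $T_j>0$. If $1\le j<m$, then $m^2\le T_j\le2m^3$, and so $m^{3/2}\le\tilde q_{j-1}\le m^4$. If $j\ge m$, the second sum in $T_j$ is bounded by $C$. Indeed, its term $k=j-m$ is the value of $w_{j-m}$ at a point of the unit ball, which is controlled by \eqref{w2} and vanishes if $j=m$. The other terms are controlled by \eqref{outer}, with $j-m$ in place of $j$. Thus $m\log m-C\le T_j\le4m\log m+C$, and so $m\le\tilde q_{j-1}\le m^4$.

\step{Step 4. A singular solution.}
The map is continuous. To see this, take a convergent sequence in $X$. The numbers $r_j$ and $H_j$ converge. By induction on $j$, the centres $x_j$ converge, the functions $V_j$ converge locally uniformly, and by \eqref{V} so do $y_j$ and $D^2V_j(y_j)$. Hence $z$ converges too. Each $\Pi_j$ converges weakly in $L^{2N}(\Omega)$, so each $v_j$ converges in $C^1(\overline\Omega)$. It follows that $\tilde q_j$, $\tilde Q_j$ and $\tilde f_j$ converge, and that $\tilde P_j$ converges almost everywhere. By \eqref{env} and dominated convergence, $\tilde h_j$ converges as well.

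By the Schauder-Tychonoff theorem there is a fixed point, which we consider from now on. By \eqref{heights}, the number $\lambda_i=H_je^{-s_j}$ depends only on the class $i$ of $j$, and $\log(\lambda_0/\lambda_i)=\beta_i$. Since $P_j=\tilde P_j$, we have $\Pi_j=\lambda_ie^{u_i}1_{Z_j}$. In particular $v_j\ge0$. Summing over $j\equiv i$, we obtain
\begin{equation}\label{sol}
u_{i+1}=G(\lambda_ie^{u_i})\qquad\text{for all $i\in\mathbb Z/m\mathbb Z$.}
\end{equation}
In $Z_j$ we have $u_i=\log(H_j/\lambda_i)+w_j+\theta_j$, with $|w_j|\le Cm^4$ by \eqref{v} and $|\theta_j|\le1$. Moreover, $H_j|x-z|^2=q_j|x-z|^2/r_j^2$ is bounded above and below in $Z_j$ by positive constants independent of $j$. Therefore
\begin{equation}\label{log}
u_i+2\log|x-z|\in L^\infty(\Omega).
\end{equation}

\step{Step 5. Stability.}
Set
$$
\Phi_j=H_j^{5/4}\omega_j,\qquad\phi_i=\sum_{k\ge0,\ k\equiv i-1}\Phi_k .
$$
Since $r_k^{-5/2}\le H_k^{5/4}\le m^5r_k^{-5/2}$ and $n>5/2$, the series converges for $x\ne z$. Keeping only a term for which $r_k$ is comparable to $|x-z|$, we see that $\phi_i\ge c_m|x-z|^{-5/2}$ in $\Omega$, for some $c_m>0$. We claim that
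\begin{equation}\label{contract}
G(\lambda_ie^{u_i}\phi_i)\le\tfrac12\,\phi_{i+1}.
\end{equation}

Fix $j\equiv i$. Write $\sigma=\sigma_j$, and use now the variable $y=(x-z)/r_j$, so that $\omega_j=\jap y^{-n}$. By \eqref{env},
$$
\Pi_j\le CH_j\jap y^{-N-2}\,1_{\{|y|\ge\sigma\}} .
$$
Split the series for $\phi_i$ into the terms $k\le j-1$ and the terms $k\ge j+m-1$. For the former use $\omega_k\le1$, and for the latter $\omega_k\le(r_k/|x-z|)^n$. Both sums are geometrically dominated by the term closest to $j$, so
$$
\phi_i\le H_j^{5/4}\Big(2q_j^{-5/4}+m^C\sigma^{n-5/2}|y|^{-n}\Big).
$$
Because $2<n<N$, the Newtonian potential of $|y|^{-n}\jap y^{-N-2}1_{\{|y|\ge\sigma\}}$ is at most $C\,\Theta(y)$, where
$$
\Theta(y)=(\sigma+|y|)^{2-n}\jap y^{-2}.
$$
Recalling that $H_jr_j^2=q_j\le m^4$, we get
\begin{equation}\label{two}
G(\Pi_j\phi_i)\le Cq_j^{-1/4}\,\Phi_j+m^CH_j^{5/4}\sigma^{n-5/2}\,\Theta .
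\end{equation}
To estimate the last term, let $\eps=1/(4n)$ and observe that
$$
\Phi_{j+m}\ge m^{-5}H_j^{5/4}\sigma^{n-5/2}(\sigma+|y|)^{-n}.
$$
If $|y|\le\sigma^\eps$, then $\Theta\le4\sigma^{2\eps}(\sigma+|y|)^{-n}$, and the last term of \eqref{two} is at most $m^C\sigma^{2\eps}\Phi_{j+m}$. If $|y|\ge\sigma^\eps$, then $\Theta\le C\sigma^{-1/4}\jap y^{-n}$, and that term is at most $m^C\sigma^{1/4}\Phi_j$. Since $q_j\ge m$ and $\sigma\le m^{-m/2}$, we conclude that
$$
G(\Pi_j\phi_i)\le\tfrac14(\Phi_j+\Phi_{j+m}).
$$
Summing over $j\equiv i$ proves \eqref{contract}.

\step{Step 6. The solution is extremal.}
We adapt the argument by which Brezis and V\'azquez \cite{BV} recognize singular extremal solutions of one equation. Let $U=(U_i)$ be nonnegative and integrable, with $U_{i+1}\ge G(\lambda_ie^{U_i})$ for all $i$. By \eqref{sol} and convexity, the functions $\delta_i=(u_i-U_i)_+$ satisfy
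$$
\delta_{i+1}\le G(\lambda_ie^{u_i}\delta_i).
$$
By \eqref{log}, $\delta_i\le u_i\le L\phi_i$ for some constant $L$. Iterating with \eqref{contract} gives $\delta_i\le2^{-k}L\phi_i$ for every $k$. Hence $u\le U$. As $u$ is unbounded, \eqref{cyc} has no classical solution with parameters $t\lambda$ when $t\ge1$.

Now let $0<t<1$. Then $tu_{i+1}\ge G(t\lambda_ie^{tu_i})$. So the monotone iteration for the parameters $t\lambda$, started from $0$, converges to a solution $u^t\le tu$. By \eqref{log}, $e^{tu_i}\in L^p(\Omega)$ for some $p>N/2$. Thus $u^t$ is bounded, and it is the minimal classical solution.

This shows that $\lambda$ is the point of $\Upsilon$ on the prescribed ray, and that $u^*\le u$. By monotone convergence, $u^*_{i+1}=G(\lambda_ie^{u_i^*})$. Taking $U=u^*$ above gives $u\le u^*$. So $u^*=u$, and Theorem \ref{th2} follows from \eqref{log}.
\qed

\end{document}
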